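\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{construction}[lemma]{Construction}
\newcommand{\df}{\operatorname{def}}

\title{Constructing Linear $3$-Graphs Without Small Dense Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct linear $3$-uniform hypergraphs with $n$ vertices and $n^{1.726}$ edges in which no nine vertices span five edges. The previous exponent was about $1.561$. The construction converts cap sets into hypergraphs with no loss in the exponent, and so shows that a conjecture of Gowers and Long implies the cap set theorem. We also prove the conjectured lower bound $n^{2-o(1)}$ for the $(k+3,k)$ Brown-Erd\H{o}s-S\'os problem for all $k\le 13$. The cases $k=12,13$ are new.
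\end{abstract}

\section{Introduction}

Hypergraphs will always be $3$-uniform. A {\em $(v,k)$-configuration} is a set of $k$ edges spanning at most $v$ vertices, and $f(n,v,k)$ is the largest number of edges in an $n$-vertex hypergraph with no such configuration. Brown, Erd\H{o}s and S\'os \cite{BES} conjectured that $f(n,k+3,k)=o(n^2)$ for all $k\ge3$. Two further conjectures predict where this function drops to a smaller power of $n$. The first, which goes back to Erd\H{o}s, Frankl and R\"odl \cite{EFR}, is that
\begin{equation}\label{eq:EFR}
f(n,k+3,k)\ge n^{2-o(1)}.
\end{equation}
The second, due to Gowers and Long \cite{GL} (see also \cite{JMMS}), is that for some $\varepsilon=\varepsilon(k)>0$,
\begin{equation}\label{eq:GL}
f(n,k+4,k)=O(n^{2-\varepsilon}).
\end{equation}

Both problems lead to the $3\times3$ {\em grid}, whose edges are the rows and columns of a $3\times 3$ array. The first open case of \eqref{eq:GL} is $k=5$, and there the main configuration to avoid is the grid with one edge removed, called the {\em wicket}. The deletion method gives $f(n,9,5)=\Omega(n^{3/2})$. F\"uhrer and Solymosi \cite{FS} used cap sets to construct wicket-free linear hypergraphs with $n^{1.544}$ edges. The best lower bound for $f(n,9,5)$ that we are aware of has exponent $1.5608\ldots$. It comes from the sets of Hametner and Solymosi \cite{HS} which avoid the equation $x+3y=2z+2w$ (see the discussion in \cite{KSW}).

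Our first result improves this exponent considerably. Recall that a {\em cap} in $\mathbb F_p^d$ is a set with no three collinear points.

\begin{theorem}\label{thm:caps}
Let $p$ be a prime with $p=3$ or $p\equiv1\pmod 3$, and suppose that $\mathbb F_p^d$ contains a cap of size $p^{\alpha d}$. Then there are linear hypergraphs with $n$ vertices, $n^{1+\alpha}e^{-O_{p,d}(\sqrt{\log n})}$ edges and no $(9,5)$-configuration. In particular, $f(n,9,5)\ge n^{1.726}$ for all large $n$.
\end{theorem}

The construction in \cite{FS} has exponent $1+3\alpha/4$. Removing the factor $3/4$ has a qualitative consequence: the case $k=5$ of \eqref{eq:GL} implies that every cap in $\mathbb F_p^d$ has size at most $p^{(1-\varepsilon)d}$, with one $\varepsilon>0$ serving all the primes in Theorem \ref{thm:caps}. For fixed $p$, a bound of this form is the theorem of Ellenberg and Gijswijt \cite{EG}. As far as we know, the version which is uniform in $p$ is open.

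We turn to \eqref{eq:EFR}. The construction of Ruzsa and Szemer\'edi \cite{RS} settles $k=3,4,5$, and Ge and Shangguan \cite{GeS} handled $k=7,8$. For $k=6$ one must also avoid the grid. Gishboliner and Shapira \cite{GS} found grid-free linear hypergraphs with $\Omega(n^2)$ edges, and recently Kong, Shangguan and Wang \cite{KSW} proved \eqref{eq:EFR} for all $k\le11$. We analyze a variant of their construction by linear algebra, and obtain two more cases.

\begin{theorem}\label{thm:13}
There are linear hypergraphs with $n$ vertices and $n^2e^{-O((\log n)^{2/3})}$ edges which contain no $(k+3,k)$-configuration for any $3\le k\le13$.
\end{theorem}

We do not settle either conjecture in general. Theorems \ref{thm:caps} and \ref{thm:13} are proved in Sections \ref{sec:caps} and \ref{sec:layers}, and Section \ref{sec:remarks} describes the limits of the two constructions.

A {\em triangle} consists of three edges whose pairwise intersections are three distinct single vertices. In a $3$-partite hypergraph, it has the form $(x',y,z),(x,y',z),(x,y,z')$. The {\em intersection graph} of a hypergraph has a node for each edge and a link for each pair of intersecting edges. If the hypergraph is linear and triangle-free and has maximum degree at most $2$, then its intersection graph is triangle-free, and the links correspond to the vertices of degree $2$.

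\section{The Cap Set Construction}\label{sec:caps}

Consider a $3$-partite hypergraph with sides $V_0,V_1,V_2$, where indices are read modulo $3$. Call it {\em separated} if there are no two distinct edges $(x_0,x_1,x_2)$ and $(x_0',x_1',x_2')$ such that each of the three pairs $\{x_j,x'_{j+1}\}$ is contained in some edge.

\begin{lemma}\label{lem:separated}
A separated hypergraph is linear and contains no $(9,5)$-configuration.
\end{lemma}

\begin{proof}
Two edges $(x,y,z)$ and $(x,y,z')$ violate the definition, so by cyclic symmetry the hypergraph is linear. In a triangle $(x',y,z),(x,y',z),(x,y,z')$, the edges $(x,y,z')$ and $(x,y',z)$ violate the definition. So there are no triangles.

Now suppose that five edges span at most nine vertices. If three of them share a vertex, then these three span a set of seven vertices, which each of the other two edges meets at most once. Those two edges then contribute at least three more vertices, which is too many. So all degrees are at most $2$. The intersection graph is therefore triangle-free, with five nodes and at least $15-9=6$ links, and by Mantel's theorem it is $K_{2,3}$. Thus there are two disjoint edges $(x_0,x_1,x_2)$ and $(x_0',x_1',x_2')$ whose vertices are matched to each other by the remaining three edges. Matched vertices lie in different sides, so the matching consists either of the pairs $\{x_j,x'_{j+1}\}$ or of the pairs $\{x'_j,x_{j+1}\}$. Both options are excluded by the definition.
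\end{proof}

Let $\omega=e^{2\pi i/3}$. The use of $\mathbb Z[\omega]$ for the wicket problem was suggested in \cite{FS}. Our observation is that a wicket gives two conditions which can be treated one after the other. The first is handled by a cap, used as a set of digits. Once this is done, the second is a convex relation, and Behrend's sphere \cite{Behrend} handles it at a negligible cost.

For $p$ as in Theorem \ref{thm:caps}, there is $\rho\in\mathbb Z[\omega]$ with $|\rho|^2=p$. Then $\mathbb Z[\omega]/(\rho)\cong\mathbb F_p$, and $0,\dots,p-1$ represent the residue classes.

\begin{construction}\label{con:caps}
Let $C\subseteq\{0,\dots,p-1\}^d$ represent a cap in $\mathbb F_p^d$, and let $m\ge1$. Define two subsets of $\mathbb Z[\omega]^{dm}$ by
$$
A=\Big\{\sum_{i=0}^{m-1}\rho^ic_i : c_i\in C^m\Big\},\qquad
T_0=\Big\{\sum_{i=0}^{m-1}\rho^ic_i : c_i\in\{0,\dots,p-1\}^{dm}\Big\}.
$$
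Let $T$ be a largest subset of $T_0$ on which the Euclidean norm is constant. The hypergraph $H(T,A)$ has the edge $(t+a,\ t+\omega a,\ t+\omega^2a)\in V_0\times V_1\times V_2$ for every $t\in T$ and $a\in A$, and no isolated vertices.
\end{construction}

\begin{lemma}\label{lem:equilateral}
If $a_0,a_1,a_2\in A$ satisfy $a_0+\omega^2a_1+\omega a_2=0$, then $a_0=a_1=a_2$.
\end{lemma}

\begin{proof}
Reduce the equation modulo $\rho$, and look at one of the $m$ blocks of $d$ coordinates. We get a linear relation between three points of $C$, with non-zero coefficients that sum to zero. As $C$ is a cap, two of the points coincide, and then the relation forces all three to coincide. So $a_0,a_1,a_2$ have the same digit $c_0$. Since $1+\omega+\omega^2=0$, we may subtract this digit, divide by $\rho$, and repeat.
\end{proof}

\begin{lemma}\label{lem:HTA}
The hypergraph $H(T,A)$ is separated.
\end{lemma}

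\begin{proof}
Let $e,e'$ be edges with parameters $(t,a)$ and $(t',a')$. Suppose that for each $j=0,1,2$, an edge with parameters $(t_j,a_j)$ shares its $V_j$-vertex with $e$ and its $V_{j+1}$-vertex with $e'$. This means that
\begin{equation}\label{eq:wicket}
t+\omega^ja=t_j+\omega^ja_j,\qquad t'+\omega^{j+1}a'=t_j+\omega^{j+1}a_j.
\end{equation}
Subtracting the second equation from the first gives
$$
(t-t')+\omega^j(a-\omega a')=(1-\omega)\omega^ja_j .
$$
Multiply this by $\omega^j$ and sum over $j$. The left side vanishes, so $a_0+\omega^2a_1+\omega a_2=0$. By Lemma \ref{lem:equilateral}, the $a_j$ have a common value $c$. The first equation in \eqref{eq:wicket} now reads $t_j=t+\omega^j(a-c)$, and hence
$$
\|t_0\|^2+\|t_1\|^2+\|t_2\|^2=3\|t\|^2+3\|a-c\|^2 .
$$
All points of $T$ have the same norm, so $a=c$ and $t_j=t$ for all $j$. The second equation in \eqref{eq:wicket} then says that $e'=e$.
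\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:caps}]
Apply Construction \ref{con:caps} with $|C|=p^{\alpha d}$. By Lemmas \ref{lem:separated} and \ref{lem:HTA}, it only remains to count vertices and edges. Implicit constants may depend on $p$ and $d$.

Expansions in base $\rho$ are unique, so $|A|=p^{\alpha dm^2}$ and $|T_0|=p^{dm^2}$. Every coordinate of a point of $T_0$ has modulus $O(p^{m/2})$. The squared norm therefore takes $O(mp^m)$ values on $T_0$, all of them integers, and so $|T|\ge p^{dm^2}e^{-O(m)}$. An edge determines its parameters, so there are $|T||A|\ge p^{(1+\alpha)dm^2}e^{-O(m)}$ edges.

Each of the $dm$ coordinates of a vertex takes $O(p^m)$ values. So for some constant $K$ there are at most $n_m:=p^{dm^2}e^{Km}$ vertices. Given $n$, take the largest $m$ with $n_m\le n$, and add isolated vertices. Since $n_{m+1}/n_m=e^{O(m)}$ and $m=O(\sqrt{\log n})$, the first assertion follows.

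Finally, Romera-Paredes et al.\ \cite{Fun} showed that $\mathbb F_3^d$ contains caps of size at least $(2.2202-o(1))^d$. As $2.2202>3^{0.726}$, we may take $\alpha>0.726$.
\end{proof}

\section{The Layered Construction}\label{sec:layers}

Let $p\ge5$ be a prime. Identify $\mathbb F_p^d$ with the field of order $p^d$, and write $\bar a$ for the image of $a\in\mathbb Z^d$ in this field. Among the triples $(a,b,c)$ with $a,b\in\{0,\dots,(p-1)/2\}^d$ and $a+b+c=0$, let $S$ be a largest set on which each of $\|a\|,\|b\|,\|c\|$ is constant. Then
\begin{equation}\label{eq:S}
|S|\ge (p/2)^{2d}/(dp^2)^3 .
\end{equation}
Note that reduction modulo $p$ is injective on the possible values of each of $a$, $b$ and $c$. For $s=(a,b,c)\in S$, let $\varphi(s)\in\{0,\dots,p-1\}^d$ represent the field element $\bar a^2\bar b$.

\begin{construction}\label{con:layers}
Let $H_i$ be the $3$-partite hypergraph, with sides $X,Y,Z$, which has the edge
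$$
\Big((a_1,\dots,a_i),\ (b_1,\dots,b_i),\ \big(c_1,\ c_2+\varphi(s_1),\ \dots,\ c_i+\varphi(s_{i-1})\big)\Big)
$$
for every $(s_1,\dots,s_i)\in S^i$, where $s_l=(a_l,b_l,c_l)$. In particular, $H_0$ is a single edge. Fix $m\ge2$ and $s^*\in S$, and let $H$ consist of the edges of $H_m$ with $s_m=s^*$.
\end{construction}

The idea of delaying a cubic term by one block is due to Kong, Shangguan and Wang \cite{KSW}, and the use of a Vandermonde product to exclude the grid goes back to \cite{GS}. The only change here is that each block lies on a sphere in $\mathbb R^d$, which lets us argue geometrically.

\begin{lemma}\label{lem:basic}
If $(a',b,c),(a,b',c),(a,b,c')\in S$, then these triples are equal. Moreover, every $H_i$ is linear and triangle-free.
\end{lemma}

\begin{proof}
Put $u=-(a+b+c)$, so that $a'-a=b'-b=c'-c=u$. Adding up the three differences of squared norms gives $0=3\|u\|^2+2\langle u,a+b+c\rangle=\|u\|^2$, which proves the first assertion. Any two vertices of an edge of $H_i$ determine $s_1,s_2,\dots$ in turn, so $H_i$ is linear. If the edges of a triangle agree on $s_1,\dots,s_{l-1}$, then by the first assertion they agree on $s_l$. By induction they would all be equal, which is absurd.
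\end{proof}

The {\em deficiency} of a hypergraph $G$ without isolated vertices is $\df(G)=v(G)-e(G)$. A {\em stress} on $G$ is an assignment of integer weights to its edges such that the weights at each vertex sum to zero.

Let $F\subseteq H$ have at least two edges. Keeping only the first $i$ blocks of each vertex maps $F$ onto a subgraph $F_i\subseteq H_i$. The preimages in $F_{i+1}$ of a vertex or an edge of $F_i$ are its {\em lifts}. The {\em depth} of $F$ is the least $j$ for which $F_j$ has more than one edge. Since $s_m$ is fixed, $j<m$. All edges of $F$ agree on $s_1,\dots,s_{j-1}$, so each vertex has a well-defined {\em value}, namely the corresponding entry of $s_j$ in any edge through it. The values identify $F_j$ with a set of triples from $S$.

\begin{lemma}\label{lem:check}
Let $F$ have depth $j$, and let $w$ be a stress on $F_i$ for some $i>j$. Choose two different sides, and let $x_e,y_e$ be the values of the vertices of the edge $e$ in these sides. Then $\sum_e w(e)\,\bar x_e^2\,\bar y_e=0$.
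\end{lemma}

\begin{proof}
Write $(a,b,c)=s_j(e)$. The $(j+1)$st blocks of the three vertices of $e$ sum to $\varphi(s_j(e))$, so $\sum_e w(e)\bar a^2\bar b=0$. The weighted sums of $\bar a^3,\bar b^3,\bar c^3$ also vanish, since each of these depends on a single vertex. The other choices of sides now follow from the identities $a^2b+a^2c=-a^3$ and $3(a^2b+ab^2)=-(a^3+b^3+c^3)$ and their permutations, which hold whenever $a+b+c=0$.
\end{proof}

We will apply this as follows. Suppose that $u_1,\dots,u_r$ is a cyclic sequence, and that the stress has weight $1$ on the pairs of values $(u_l,u_{l+1}+h)$ and weight $-1$ on the pairs $(u_{l+1},u_l+h)$. Then the sum in Lemma \ref{lem:check} is $\sum_l\bar u_l^2(\bar u_{l+1}-\bar u_{l-1})$. For $r=3$ and $r=4$, respectively, this equals
\begin{equation}\label{eq:products}
(\bar u_1-\bar u_2)(\bar u_1-\bar u_3)(\bar u_2-\bar u_3)
\quad\text{and}\quad
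(\bar u_1-\bar u_3)(\bar u_2-\bar u_4)(\bar u_1+\bar u_3-\bar u_2-\bar u_4).
\end{equation}

The next lemma is the main step. It places no upper bound on the size of $F$.

\begin{lemma}\label{lem:two}
Every $F\subseteq H$ with $e(F)\ge3$ and $\df(F)=3$ has two linearly independent stresses.
\end{lemma}

\begin{proof}
Suppose not. For $\xi:V(F)\to\mathbb R$, put $\partial\xi(e)=\sum_{v\in e}\xi(v)$. Then $\partial$ has rank at least $e(F)-1$, so its kernel has dimension at most $4$. For $0\le i<m$, let $U_i$ be the space of all $\xi$ for which $\partial\xi(e)$ depends only on the image of $e$ in $F_i$. We have $\dim U_i\le4+e(F_i)$. The functions which factor through $V(F_i)$ form a subspace of $U_i$ of dimension $v(F_i)$, and hence of codimension at most $4-\df(F_i)$.

Each of the $d$ coordinates of the $(i+1)$st block, viewed as a function on $V(F)$, belongs to $U_i$. So there is a subspace $\Pi_i\subseteq\mathbb R^d$ with
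\begin{equation}\label{eq:dim}
\dim\Pi_i\le4-\df(F_i)
\end{equation}
such that the $(i+1)$st blocks of any two lifts of a vertex of $F_i$ differ by an element of $\Pi_i$. Consequently, the triples $s_{i+1}$ of the lifts of a given edge of $F_i$ are determined by their orthogonal projections to $\Pi_i$. These projections consist of three vectors which sum to zero and whose lengths do not depend on the lift.

If $\df(F_i)\ge4$ for some $i$, then \eqref{eq:dim} gives $F_i\cong F_{i+1}\cong\dots\cong F_m=F$, which is impossible. So $\df(F_i)\le3$ for all $i$.

Let $j$ be the depth of $F$ and let $k=e(F_j)\ge2$. We claim that $F_j$ is either a pair of intersecting edges or a grid. As $F_{j-1}$ is a single edge, $\dim\Pi_{j-1}\le2$. If one of the three projected lengths is zero, then all edges of $F_j$ share a vertex, so $\df(F_j)=k+1$ and $k=2$. Otherwise $F_j$ has maximum degree at most $2$, because two circles in a plane with different centres have at most two common points. The intersection graph of $F_j$ is then triangle-free, with at least $2k-3$ links and maximum degree at most $3$. Hence $2k-3\le\min\{k^2/4,\,3k/2\}$, and $k\in\{2,6\}$.

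If $k=6$, then each side of $F_j$ has three vertices, all of degree $2$. The pairs covered between $X$ and $Y$ form a hexagon $\{x_ly_r:l\ne r\}$, and by triangle-freeness the two edges through a vertex of $Z$ cover opposite pairs $x_ly_r$ and $x_ry_l$. This proves the claim. It also shows that in the grid case the values of $x_l$ and $y_l$ are $u_l$ and $u_l+h$, for some $h$ and some distinct $u_1,u_2,u_3$.

Next, suppose that $i<m$ and that $F_i$ is a pair of intersecting edges or a grid. Then $\df(F_i)=3$ and $\dim\Pi_i\le1$. Three real numbers with sum zero and given absolute values are determined up to a common sign, so each edge of $F_i$ has at most two lifts. For each edge with two lifts, choose two of its vertices at which the lifts differ, as we may by linearity. The chosen pairs form a simple graph $D$ with maximum degree at most $2$ and no isolated vertices. Writing $n_v$ for the number of lifts of $v$, we have
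$$
0\ge\df(F_{i+1})-\df(F_i)=\sum_{v\in V(F_i)}(n_v-1)-e(D)\ge v(D)-e(D)\ge0 .
$$
So $D$ is $2$-regular or empty, its vertices have exactly two lifts, and all other vertices have one.

If $F_i$ has two edges, then $D$ must be empty, and $F_{i+1}\cong F_i$. As $F$ has more than two edges, $F_j$ must be a grid. Give its edges the signs $+$ for $x_ly_{l+1}$ and $-$ for $x_{l+1}y_l$. Give each edge of $F_{j+1}$ the sign of its image, with absolute weight $2$ if it is the only lift and $1$ otherwise. If $v\in V(D)$, then each lift of $v$ lies in exactly one of the two lifts of each edge through $v$. At every other vertex, the two edges contribute $2$ and $-2$. So these weights form a stress on $F_{j+1}$. Lemma \ref{lem:check} and \eqref{eq:products} now give $2(\bar u_1-\bar u_2)(\bar u_1-\bar u_3)(\bar u_2-\bar u_3)=0$, a contradiction.
\end{proof}

Up to $13$ edges, only one minimal configuration escapes Lemma \ref{lem:two}. Let $F^*$ be the $3$-partite hypergraph with edges
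\begin{align*}
&(x_0,y_0,z_0),\ (x_1,y_1,z),\ (x_2,y_2,z),\\
&(x_0,y_2,t_1),\ (x_1,t_2,t_1),\ (t_3,t_2,z_0),\ (t_3,y_1,t_4),\ (x_2,y_0,t_4),\\
&(x_0,y_1,t_1'),\ (x_2,t_2',t_1'),\ (t_3',t_2',z_0),\ (t_3',y_2,t_4'),\ (x_1,y_0,t_4').
\end{align*}

\begin{lemma}\label{lem:classify}
Let $F$ be a linear, triangle-free, $3$-partite hypergraph with $e(F)\le13$ and $\df(F)=3$, in which every proper subgraph with at least three edges has deficiency at least $4$. If $F$ has two linearly independent stresses, then it is $F^*$, up to a permutation of the sides.
\end{lemma}

\begin{proof}
Call two vertices {\em adjacent} if they lie in a common edge. We will repeatedly use triangle-freeness in the following form.
\begin{itemize}
\item[$(*)$] If two edges $e,e'$ meet in $v$, then no vertex of $e\setminus\{v\}$ is adjacent to a vertex of $e'\setminus\{v\}$.
\end{itemize}
Call a non-empty subgraph {\em even} if all of its degrees are even. Its number of edges $r$ is then even, as one sees by summing the degrees in one side. Also $r\ge4$ by linearity, and the subgraph has at most $3r/2$ vertices. So a proper even subgraph has $r\ge8$, and is $2$-regular if $r=8$.

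The rank of an integer matrix cannot increase modulo $2$. Hence $F$ has three distinct even subgraphs $G_1$, $G_2$ and $G_3=G_1\triangle G_2$. At least two of them are proper, so all three have at least $8$ edges. Their sizes sum to at most $26$, so we may assume that $e(G_1)=e(G_2)=8$ and $e(G_3)\in\{8,10\}$. Define three {\em pieces} $P=G_1\cap G_2$, $Q=G_1\setminus G_2$ and $R=G_2\setminus G_1$. Their sizes are $4,4,4$ or $3,5,5$. In particular, all the $G_i$ are proper. Since $G_1$ and $G_2$ are $2$-regular, the three pieces have the same set $W$ of vertices of degree $1$. The other vertices of a piece have degree $2$ in it, and we call them its {\em inner} vertices.

No two pieces share an inner vertex. This is clear, except for $Q$ and $R$ when $e(G_3)=10$. In that case, a shared inner vertex $v$ has degree $4$ in $G_3$; say $v\in Z$. As $v(G_3)\ge14$, each of $X,Y$ contains five vertices of $G_3$, all of degree $2$. By $(*)$, the second edge of $G_3$ at each of the four $X$-neighbours of $v$ in $G_3$ must use the fifth vertex of $Y$. That vertex then has degree at least $4$, a contradiction.

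\medskip\noindent{\bf Case 1:} the sizes are $4,4,4$. Each piece has the same number $r$ of inner vertices, $|W|=12-2r$, and $\df(P\cup Q\cup R)=r$. So $r\ge3$, and $r\le4$ by Mantel's theorem.

Suppose that $r=4$. Then the intersection graph of each piece is a $4$-cycle, with one vertex of $W$ in each node, and $F$ has a thirteenth edge $e$ inside $V(P\cup Q\cup R)$. By linearity and $(*)$, the edge $e$ cannot contain both an inner vertex and a vertex of $W$. It cannot lie in $W$, since two of its vertices would be in consecutive nodes of $P$. So it consists of inner vertices. Each of these is adjacent to two of the four vertices of $W$, so two of them have a common neighbour in $W$. This contradicts linearity or $(*)$.

Suppose that $r=3$. Then $|W|=6$, and each intersection graph is a path or a star. Let $\Gamma$ be the graph of the pairs in $W$ which are covered by $P\cup Q\cup R$. It is triangle-free, and its edges correspond to the leaves of the three trees. If all three trees are stars, then $\Gamma$ is $3$-regular, so $\Gamma=K_{3,3}$. But a star has two vertices of $W$ in each side, and $K_{3,3}$ cannot be split into three independent pairs.

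So one of the trees is a path. Let its nodes meet $W$ in $\{w_1,w_2\},\{w_3\},\{w_4\},\{w_5,w_6\}$, in this order. By $(*)$, $w_3$ is not adjacent to $w_1,w_2,w_4$, and it is adjacent to at most one of $w_5,w_6$. So it has degree at most $1$ in $\Gamma$, and the same holds for $w_4$. The other four vertices span at most four edges of $\Gamma$. Since $e(\Gamma)\ge6$, equality holds everywhere: all three trees are paths, and $w_3,w_4$ are exactly the vertices of degree at most $1$, both having degree $1$. By the same argument, $w_3$ and $w_4$ lie in the middle nodes of all three paths. They are then isolated in $\Gamma$, a contradiction.

\medskip\noindent{\bf Case 2:} the sizes are $3,5,5$. Now $F=P\cup Q\cup R$. If $P$ has $r$ inner vertices, then $|W|=9-2r$, and each of $Q,R$ has $r+3$ inner vertices. So $16=v(F)=15+r$, and $r=1$. After permuting the sides, $P$ consists of $e_0=(x_0,y_0,z_0)$, $(x_1,y_1,z)$ and $(x_2,y_2,z)$. Thus $W=e_0\cup L$, where $L=\{x_1,y_1,x_2,y_2\}$.

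The only adjacent pairs in $L$ are $x_1y_1$ and $x_2y_2$, and each vertex of $L$ has at most one neighbour in $e_0$. So each edge of $Q$ contains at most one vertex of $L$ and at most one of $e_0$. As $Q$ has five edges and $|W|=7$, at least two edges of $Q$ meet both $L$ and $e_0$. The same is true for $R$. There are at most four adjacent pairs between $L$ and $e_0$, so $Q$ and $R$ each have exactly two such edges, and each vertex of $L$ has exactly one neighbour in $e_0$.

It follows that the intersection graph of $Q$ has degrees $1,1,2,2,2$. Being triangle-free, it is a path. The three nodes meeting $e_0$ are pairwise disjoint by $(*)$. So the nodes of the path meet $W$ in
$$
\{u,\ell_1\},\quad\{\ell_2\},\quad\{v\},\quad\{\ell_3\},\quad\{u',\ell_4\},
$$
where $e_0=\{u,v,u'\}$ and $L=\{\ell_1,\dots,\ell_4\}$. By $(*)$, the neighbour of $\ell_2$ in $e_0$ is $u'$, and that of $\ell_3$ is $u$. Again by $(*)$, $\ell_1$ is not adjacent to $\ell_2$ or $\ell_3$, so it is adjacent to $\ell_4$.

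If $v\ne z_0$, then by symmetry we may assume that $(u,v,u')=(y_0,x_0,z_0)$. Then $\ell_1,\ell_3\in X$ and $\ell_2\in Y$. The first inner vertex of the path is therefore in $Z$, and the second is in $X$. So the third node has two vertices in $X$, which is impossible. Hence $v=z_0$, and we may assume that $u=x_0$. Now $\ell_1\in\{y_1,y_2\}$ determines $Q$: it is the second row of $F^*$ if $\ell_1=y_2$, and the third if $\ell_1=y_1$. The same applies to $R$, and by linearity $Q$ and $R$ are different rows.
\end{proof}

\begin{lemma}\label{lem:Fstar}
The hypergraph $H$ contains no copy of $F^*$, under any permutation of the sides.
\end{lemma}

\begin{proof}
Consider such a copy, and denote the value of each vertex by the name of that vertex. The edges through $z_0,z,t_1,t_4,t_1',t_4'$ show that the differences
$$
y_2-x_1,\quad y_1-x_2,\quad t_2-x_0,\quad t_2'-x_0,\quad y_0-t_3,\quad y_0-t_3'
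$$
have a common value $h$. Put $(u_0,u_1,u_2,u_3)=(x_0,x_1,x_2,t_3)$. The first two values of each edge then have the form $(u_l,u_r+h)$ with $l\ne r$, and all twelve such pairs of indices occur. If $u_l=u_r$ for some $l\ne r$, then for any third index $q$ we may apply Lemma \ref{lem:basic} to the triples beginning with $(u_l,u_r+h)$, $(u_q,u_r+h)$ and $(u_l,u_q+h)$, and get $u_q=u_l$. All edges would then have the same values, contrary to the definition of depth. So $u_0,\dots,u_3$ are distinct.

The first and second rows of $F^*$ correspond to the consecutive pairs, in both orders, of the cyclic sequence $u_0,u_1,u_2,u_3$. Giving weight $1$ to the forward pairs and $-1$ to the backward pairs defines a stress. The first and third rows correspond in the same way to $u_0,u_2,u_1,u_3$. By Lemma \ref{lem:check} and \eqref{eq:products}, we get $\bar u_0+\bar u_2=\bar u_1+\bar u_3$ and $\bar u_0+\bar u_1=\bar u_2+\bar u_3$. Hence $\bar u_1=\bar u_2$, a contradiction.
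\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:13}]
Suppose that $H$ contains a $(k+3,k)$-configuration $F$ with $3\le k\le13$, and choose one with $k$ minimal. Since $H$ is linear and triangle-free, $k\ge4$. Deleting an edge increases the deficiency by at most $1$, so minimality gives $\df(F)=3$. By Lemmas \ref{lem:two} and \ref{lem:classify}, $F$ is a copy of $F^*$, which contradicts Lemma \ref{lem:Fstar}.

Given a large $n$, take $d=m=\lceil(\log n)^{1/3}\rceil$, and let $p$ be the largest prime with $3(2p)^{dm}\le n$. Then $v(H)\le n$ and $\log p=O((\log n)^{1/3})$. By Bertrand's postulate, $dm\log p\ge\log n-O(dm)$. Using \eqref{eq:S}, we conclude that
\[
\log e(H)=(m-1)\log|S|\ge2dm\log p-O\big(dm+(d+m)\log p\big)\ge2\log n-O\big((\log n)^{2/3}\big).\qedhere
\]
\end{proof}

\section{Concluding Remarks And Open Problems}\label{sec:remarks}

\begin{itemize}
\item For $k=6,7$, a $(k+4,k)$-configuration either spans at most $k+3$ vertices or has a vertex of degree $1$, so it contains a $(k+3,k-1)$-configuration. Theorem \ref{thm:caps} therefore gives the lower bound $n^{1.726}$ for $f(n,10,6)$ and $f(n,11,7)$ as well. The deletion method gives the exponents $8/5$ and $5/3$.

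\item The proof of Theorem \ref{thm:caps} only needs $C$ to have no non-trivial solution to the single equation $c_0+\omega^2c_1+\omega c_2=0$. So to refute \eqref{eq:GL}, it would be enough to find such sets $C\subseteq\mathbb F_p^d$ of size $p^{(1-o(1))d}$, along some sequence of primes $p\equiv1\pmod3$ and dimensions $d$. It would be interesting to decide whether they exist.

\item The first open case of \eqref{eq:EFR} is now $k=14$. Construction \ref{con:layers} cannot handle all $k$. Indeed, for large $n$ we have $|S|^2>(2p)^{3d}$, so there are two sequences of the form $(s^*,s,s',s^*)$ which, when used as $(s_{m-3},\dots,s_m)$, give the same last three blocks in $Z$. For fixed $t$, the pairs covered by $H_{m-4}$ between $X$ and $Y$ contain a $K_{t,t}$, by the K\H{o}v\'ari-S\'os-Tur\'an theorem. Extending each of these $t^2$ edges by both sequences gives $2t^2$ edges of $H$ on at most $t^2+4t$ vertices. For $t=3$ this is a $(21,18)$-configuration. A proof of \eqref{eq:EFR} for large $k$ thus seems to require hypergraphs with no such layered structure.
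\end{itemize}

\end{document}
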